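\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\rea}{Re}

\title[Scattering for INLS]{Scattering for the mass-critical and intercritical inhomogeneous nonlinear Schr\"odinger equation in all dimensions}
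\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35B40}
\keywords{Inhomogeneous nonlinear Schr\"odinger equation, Scattering, Ground state, Exterior Strichartz estimate, Liouville theorem}

\begin{document}

\begin{abstract}
We prove energy scattering for
\[
i\partial_tu+\Delta u=\pm|x|^{-b}|u|^\alpha u,\quad (t,x)\in\R\times\R^N,
\]
for every $N\ge1$, every $0<b<\min\{2,N\}$ and every energy-subcritical power $\alpha\ge\frac{4-2b}{N}$. No symmetry is assumed. The data are arbitrary in the defocusing case and lie below the ground state in the focusing case. For the mass-critical power we obtain global existence and scattering in $L^2$. In two dimensions the result covers $0<b<2$ and $\alpha\ge2-b$, which is the optimal range for the focusing equation. Previous results for general data required $b<N/2$ and $N\ge2$, and $N\ge3$ for the mass-critical power.
\end{abstract}

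\maketitle

\section{Introduction}\label{S1}

This paper is about the long time behavior of solutions to the inhomogeneous nonlinear Schr\"odinger equation
\begin{equation}\label{INLS}
\left\{\begin{array}{rcl}
i\partial_tu+\Delta u&=&F(u):=\mu|x|^{-b}|u|^\alpha u,\quad(t,x)\in\R\times\R^N,\\
u(0)&=&u_0,
\end{array}\right.
\end{equation}
which is called defocusing if $\mu=1$ and focusing if $\mu=-1$. The scaling $u\mapsto\lambda^{\frac{2-b}{\alpha}}u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{\gamma_c}$ norm, where $\gamma_c:=\frac N2-\frac{2-b}{\alpha}$. The mass-critical and energy-critical powers are
\[
2_*:=\frac{4-2b}{N},\qquad
2^*:=\begin{cases}\frac{4-2b}{N-2}&\text{if }N\ge3,\\ \infty&\text{if }N=1,2,\end{cases}
\]
and for $\alpha>2_*$ we put $\sigma_c:=(1-\gamma_c)/\gamma_c$. The mass and the energy are
\[
M(u):=\|u\|_{L^2}^2,\qquad E(u):=\frac12\|\nabla u\|_{L^2}^2+\frac{\mu}{\alpha+2}P(u),\qquad\text{where }P(u):=\int|x|^{-b}|u|^{\alpha+2}dx.
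\]

Let $N\ge1$, $0<b<\min\{2,N\}$ and $0<\alpha<2^*$. By Genoud-Stuart \cite{GS}, each $u_0\in H^1$ generates a maximal solution which is continuous in $H^1$, conserves $M$ and $E$, and is global if it stays bounded in $H^1$. Their proof uses the abstract theory in \cite{Cazenave} and applies to both signs. Defocusing solutions are therefore global. In the focusing case the threshold is given by the ground state $Q$, the positive radial $H^1$ solution of
\[
\Delta Q-Q+|x|^{-b}Q^{\alpha+1}=0.
\]
Genoud \cite{Genoud} proved global existence for $\alpha=2_*$ if
\begin{equation}\label{con-mass}
\|u_0\|_{L^2}<\|Q\|_{L^2},
\end{equation}
and Farah \cite{Farah} proved it for $2_*<\alpha<2^*$ if
\begin{equation}\label{con-inter}
E(u_0)M(u_0)^{\sigma_c}<E(Q)M(Q)^{\sigma_c},\qquad
\|\nabla u_0\|_{L^2}\|u_0\|_{L^2}^{\sigma_c}<\|\nabla Q\|_{L^2}\|Q\|_{L^2}^{\sigma_c}.
\end{equation}
Thus global existence below the ground state is known whenever
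\begin{equation}\label{range}
N\ge1,\qquad0<b<\min\{2,N\},\qquad2_*\le\alpha<2^*.
\end{equation}

Scattering has been proved in parts of this range. For radial data and $\alpha>2_*$ it goes back to Farah-Guzm\'an \cite{FG-3D,FG-high}; see also Campos \cite{Campos}. In two dimensions, Dinh \cite{Dinh}, following the approach of Arora-Dodson-Murphy \cite{ADM}, and independently Xu-Zhao \cite{XZ}, treated radial data for $0<b<1$ and $\alpha>2-b$. Miao-Murphy-Zheng \cite{MMZ} observed, for the 3D cubic equation, that the decay of $|x|^{-b}$ can replace the radial assumption. This led to the following theorem of Cardoso-Farah-Guzm\'an-Murphy; see \cite{Murphy,CC,DK} for other proofs and related criteria.

\begin{theorem}[\cite{CFGM}]\label{theo-CFGM}
Let $N\ge2$, $0<b<\min\{2,\frac N2\}$, $2_*<\alpha<2^*$ and $\mu=-1$. If $u_0\in H^1$ satisfies \eqref{con-inter}, then the solution to \eqref{INLS} scatters in $H^1$.
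\end{theorem}

For the mass-critical power, Liu-Miao-Zheng adapted the long time Strichartz estimates of Dodson \cite{Dodson} and obtained the next result.

\begin{theorem}[\cite{LMZ}]\label{theo-LMZ}
Let $N\ge3$, $0<b<\min\{2,\frac N2\}$, $\alpha=2_*$ and $u_0\in L^2$. Assume \eqref{con-mass} if $\mu=-1$. Then the solution to \eqref{INLS} is global and scatters in $L^2$.
\end{theorem}

In one dimension, scattering in $H^1$ is stated as an open problem by Cui-Li-Zhao \cite{CLZ1}, who later settled the defocusing mass-supercritical case for odd data \cite{CLZ2}. There are also results for related equations: see \cite{BM,Baker} for other defocusing coefficients when $N=1,2$, and the account in \cite{MS} for the intercritical problem with a repulsive inverse-square potential when $N=3$ and $0<b<2$.

Our main result is that scattering holds in all of \eqref{range}.

\begin{theorem}\label{theo-focus}
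Assume \eqref{range} and $\mu=-1$. Let $u_0\in H^1$ satisfy \eqref{con-mass} if $\alpha=2_*$, and \eqref{con-inter} if $\alpha>2_*$. Then the solution to \eqref{INLS} is global, and there are $u_\pm\in H^1$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
\end{equation}
\end{theorem}

For $\alpha=2_*$ finite energy is not needed. Solutions with data in $L^2$ are defined in Section \ref{S2}.

\begin{theorem}\label{theo-L2}
Let $N\ge1$, $0<b<\min\{2,N\}$, $\alpha=2_*$ and $u_0\in L^2$. Assume \eqref{con-mass} if $\mu=-1$. Then the solution to \eqref{INLS} is global, satisfies
\[
\int_\R\int|x|^{-b}|u(t,x)|^{\alpha+2}dx\,dt\le C(M(u_0))<\infty,
\]
and scatters in $L^2$ as $t\to\pm\infty$.
\end{theorem}

\begin{remark}
For $N=2$, Theorem \ref{theo-focus} extends the main theorem of \cite{Dinh} to non-radial data, $0<b<2$ and $\alpha\ge2-b$. The cases not covered by Theorems \ref{theo-CFGM} and \ref{theo-LMZ} are: $N=1$; $N=2$ with $1\le b<2$ or with $\alpha=2-b$; and $N=3$ with $\frac32\le b<2$.
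\end{remark}

\begin{remark}
For $N=1,2$ the range in Theorem \ref{theo-focus} is optimal. If $b\ge N$, then $P$ is infinite on smooth functions which do not vanish at the origin. If $\alpha<2_*$, the standing waves $e^{i\lambda^2t}\lambda^{\frac{2-b}\alpha}Q(\lambda x)$ tend to zero in $H^1$ as $\lambda\to0$ and do not scatter. The solution $e^{it}Q$ shows that the thresholds cannot be raised. For $N\ge3$ we do not treat the energy-critical power, for which we refer to \cite{Park,YZL}.
\end{remark}

The proof has three ingredients. First, we never differentiate $|x|^{-b}$ in a Strichartz estimate. Pitt's inequality gives a dispersive estimate in $L^{\alpha+2}(|x|^{-b}dx)$ for all $b<N$, so the derivative-free scheme of Cazenave-Weissler \cite{CW} can be run in this space. Convergence in $H^1$ is recovered by comparing $u$ with its time translates. Weighted Strichartz and decay estimates were used earlier in the local theory of \eqref{INLS} by Kim-Lee-Seo \cite{KLS} and Lee \cite{Lee}.

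Second, we prove an exterior Strichartz estimate (Proposition \ref{prop-ext}). For $\alpha=2_*$ it says that, on a time interval of length $T$, the mass alone bounds a Strichartz norm of the solution in the region $|x|\gg\sqrt T$, whatever happens near the origin. The proof splits the solution into incoming and outgoing waves. This idea goes back to Enss \cite{Enss} and was used for radial NLS by Tao \cite{Tao} and Killip-Tao-Visan \cite{KTV}. The closest work is that of Liu \cite{Liu}, who uses a non-radial splitting and a commutator in divergence form to study $H^1$ solutions of \eqref{INLS} with mass $M(Q)$ for $N\ge3$ and $\frac12<b<\min\{2,\frac N2\}$. For $\alpha>2_*$, these two ingredients give a scattering criterion in the spirit of \cite{Tao}, and we conclude by the virial-Morawetz argument of \cite{DM,Murphy,CC}.

Third, for $\alpha=2_*$ we rescale a hypothetical blow-up solution and pass to a weak limit. The exterior estimate shows that the limit emits no radiation, and two Liouville theorems show that it vanishes. The general scheme is reminiscent of Martel-Merle \cite{MM}, and our two cases correspond to the global and the self-similar scenarios of \cite{KTV}. The limit is not known to be almost periodic. We show that it has finite energy by proving that it is Lipschitz in time, through an argument with determining modes in the spirit of Hale-Raugel \cite{HR}.

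In the defocusing case, energy scattering was obtained in \cite{Dinh-scat} for $N\ge3$ (with restrictions when $N=3$) and in \cite{Dinh} for $N=2$, $b<1$ and radial data, in both cases for $\alpha>2_*$. Our proof gives the following.

\begin{theorem}\label{theo-defocus}
Assume \eqref{range} and $\mu=1$. For every $u_0\in H^1$ the solution to \eqref{INLS} is global and satisfies \eqref{scat} for some $u_\pm\in H^1$.
\end{theorem}

Section \ref{S2} collects the linear estimates, the local theory, the variational facts and the Morawetz estimate. The exterior estimates are in Section \ref{S3}. Section \ref{S4} treats $\alpha>2_*$ and Section \ref{S5} treats $\alpha=2_*$.

\section{Preliminaries}\label{S2}

We assume \eqref{range} from now on. We write $\|\cdot\|_r$ for the $L^r(\R^N)$ norm, $\scal{f,g}:=\int f\bar g\,dx$ and $\cL:=i\partial_t+\Delta$. The Fourier transform is unitary, and $\wto$ denotes weak convergence in $L^2$. Set
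\[
p:=\alpha+2,\qquad\delta:=\frac{N\alpha+2b}{2p},\qquad q:=\frac2\delta,\qquad a:=\frac{\alpha}{1-\delta}.
\]
By \eqref{range}, $0<\delta<1$ and $2<q\le p\le a<\infty$. We have $q=p=a$ if $\alpha=2_*$, and $q<a$ otherwise.

\subsection{Strichartz estimates}
For $2<r<\infty$ and $0\le c<N$ let
\[
X_{r,c}:=L^r(|x|^{-c}dx),\qquad\|g\|_{X_{r,c}'}:=\||x|^{c/r}g\|_{r'},\qquad\kappa(r,c):=N\Big(\frac12-\frac1r\Big)+\frac cr.
\]
We put $X:=X_{p,b}$ and $S(I):=L^a(I,X)$. Then
\[
\kappa(p,b)=\delta,\qquad P(f)=\|f\|_X^p,\qquad\|F(f)\|_{X'}=\|f\|_X^{\alpha+1}.
\]
We also fix $p_1>p$ with $\kappa(p_1,b)<1$. By the Sobolev and weighted Gagliardo-Nirenberg inequalities, $H^1$ embeds into $L^p$, $X$ and $X_{p_1,b}$. In particular $X'\subset H^{-1}$.

Let $\|f\|_Y:=\|(1+|x|)^{-1}|\nabla|^{1/2}f\|_2$. For $\chi\in C_0^\infty$ the commutator $[|\nabla|^{1/2},\chi]$ is bounded on $L^2$, so
\begin{equation}\label{Y-loc}
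\|\chi f\|_{H^{1/2}}\lesssim_\chi\|f\|_2+\|f\|_Y.
\end{equation}
In the next statement $L^{q,2}$ is the Lorentz space.

\begin{proposition}\label{prop-str}
Let $2<r<\infty$, $0\le c<N$ and $\kappa:=\kappa(r,c)<1$. Then
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_{X_{r,c}}\lesssim|t|^{-\kappa}\|g\|_{X_{r,c}'}.
\end{equation}
If $t_0\in I$, $f\in L^2$, $G\in L^{q'}(I,X')$ and $w(t)=e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}G(s)ds$, then $w\in C(I,L^2)$ and
\begin{equation}\label{str}
\|w\|_{L^\infty(I,L^2)}+\|w\|_{L^{q,2}(I,X)}+\|w\|_{L^{2/\kappa}(I,X_{r,c})}+\|w\|_{L^2(I,Y)}\lesssim\|f\|_2+\|G\|_{L^{q'}(I,X')}.
\end{equation}
\end{proposition}

\begin{proof}
Pitt's inequality (see \cite{Beckner}) states that $\||\xi|^{-\beta}\hat g\|_r\lesssim\||x|^\beta g\|_{r'}$ for $2\le r<\infty$ and $0\le\beta<N/r$. Taking $\beta=c/r$ and using
\begin{equation}\label{factor}
e^{it\Delta}g(x)=(2it)^{-N/2}e^{i|x|^2/4t}\,\mathcal F\big(e^{i|\cdot|^2/4t}g\big)(x/2t),
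\end{equation}
we get \eqref{disp}.

Convolution with $|t|^{-\kappa}$ maps $L^{(2/\kappa)',2}(\R)$ to $L^{2/\kappa,2}(\R)$ by \cite{ONeil}. The $TT^*$ argument therefore shows that $e^{it\Delta}$ maps $L^2$ to $L^{2/\kappa,2}(\R,X_{r,c})\subset L^{2/\kappa}(\R,X_{r,c})$. It maps $L^2$ to $L^2(\R,Y)$ by local smoothing \cite{KPV}. By duality,
\[
\Big\|\int_Je^{-is\Delta}G(s)ds\Big\|_2\lesssim\|G\|_{L^{q'}(J,X')}
\]
for every interval $J$. This gives the continuity of $w$ and the first bound in \eqref{str}. For the Duhamel term, the second bound follows from \eqref{disp} and $L^{q'}\subset L^{q',2}$. The last two follow from the Christ-Kiselev lemma \cite{CK}, since $q'<2$.
\end{proof}

Suppose that $w,\Psi\in C(J,L^2)$ and $\cL w,\cL\Psi\in L^{q'}(J,X')+L^1(J,L^2)$, where $J=[t_1,t_2]$. Then
\begin{equation}\label{pair}
i\scal{w(t_2),\Psi(t_2)}-i\scal{w(t_1),\Psi(t_1)}=\int_J\big(\scal{\cL w,\Psi}-\scal{w,\cL\Psi}\big)dt.
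\end{equation}
This is clear for smooth data and forcing terms, and it extends by density using \eqref{str}.

\subsection{Local theory}
\begin{definition}
A solution on an interval $I$ is a function $u\in C(I,L^2)\cap L^a_{\loc}(I,X)$ such that $\cL u=F(u)$ in the sense of distributions.
\end{definition}

The $H^1$ solutions of \cite{GS} are solutions in this sense. Since $\frac1{q'}=\frac\alpha a+\frac1q$, H\"older's inequality gives
\begin{equation}\label{non-est}
\|F(u)-F(v)\|_{L^{q'}(I,X')}\lesssim\big(\|u\|_{S(I)}+\|v\|_{S(I)}\big)^\alpha\|u-v\|_{L^q(I,X)}.
\end{equation}
As $q\le a$, every solution has $F(u)\in L^{q'}_{\loc}(I,X')$. It thus satisfies the Duhamel formula, and it conserves mass by \eqref{pair} with $w=\Psi=u$.

\begin{lemma}\label{lem-local}
{\rm(i)} If $u,v$ are solutions with $\|u\|_{S(I)},\|v\|_{S(I)}\le B$, then
\begin{equation}\label{lip}
\|u-v\|_{L^\infty(I,L^2)}+\|u-v\|_{L^q(I,X)}\lesssim_B\inf_{t\in I}\|u(t)-v(t)\|_2,
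\end{equation}
and $e^{-it\Delta}u(t)$ converges in $L^2$ at both ends of $I$. In particular, solutions are determined by their data.

{\rm(ii)} If $\alpha=2_*$, each $u_0\in L^2$ generates a maximal solution. If its forward lifespan $T$ is finite, then $\|u\|_{S([0,T))}=\infty$. If $\|u_0\|_2$ is small, then $u$ is global and $\|u\|_{S(\R)}\lesssim\|u_0\|_2$.
\end{lemma}

\begin{proof}
Split any compact subinterval of $I$ into $C(B)$ pieces on which both $S$ norms are small, and apply \eqref{str} and \eqref{non-est} on each piece. This proves \eqref{lip}. Taking $v=0$, we find $F(u)\in L^{q'}(I,X')$, so the limits exist. If $\alpha=2_*$, the same two estimates make the Duhamel map a contraction on a small ball of $S(I)$ whenever $\|e^{it\Delta}u_0\|_{S(I)}$ is small. Together with (i), this gives (ii).
\end{proof}

The next lemma replaces Strichartz estimates for $\nabla u$.

\begin{lemma}\label{lem-H1}
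Let $u$ be a solution on $[0,\infty)$ which is bounded in $H^1$, and let $\omega(\tau):=\sup_{t\ge0}\|u(t+\tau)-u(t)\|_2$.

{\rm(i)} If $\int_0^1\omega(\tau)^2\tau^{-2}d\tau<\infty$, then $\sup_{t\ge0}\int_{|\xi|>R}|\xi|^2|\hat u(t,\xi)|^2d\xi\to0$ as $R\to\infty$.

{\rm(ii)} If $\|u\|_{S([0,\infty))}<\infty$, then $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By Plancherel's theorem,
\begin{equation}\label{planch}
\int_{|\xi|>R}|\xi|^2|\hat f|^2d\xi\lesssim\int_0^{R^{-2}}\|(e^{i\tau\Delta}-1)f\|_2^2\frac{d\tau}{\tau^2}\lesssim\|\nabla f\|_2^2.
\end{equation}
Since $F(u)$ is bounded in $X'$, \eqref{str} gives $\|u(t+\tau)-e^{i\tau\Delta}u(t)\|_2\le C\tau^{1/q'}$ uniformly in $t$. Hence
\[
\|(e^{i\tau\Delta}-1)u(t)\|_2\le\omega(\tau)+C\tau^{1/q'}.
\]
The function $\tau^{2/q'-2}$ is integrable near $0$ because $q'<2$. So (i) follows from the first inequality in \eqref{planch}.

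For (ii), apply \eqref{lip} to $u$ and $u(\cdot+\tau)$ to get
\[
\omega(\tau)\lesssim_u\|u(\tau)-u(0)\|_2\le\|(e^{i\tau\Delta}-1)u(0)\|_2+C\tau^{1/q'}.
\]
By the second inequality in \eqref{planch}, the hypothesis of (i) holds. Its conclusion upgrades the $L^2$ convergence in Lemma \ref{lem-local} to $H^1$ convergence.
\end{proof}

\subsection{Variational analysis}
\begin{lemma}\label{lem-compact}
If $(f_n)$ is bounded in $L^p\cap X_{p_1,b}$ and $f_n\to0$ in $L^2_{\loc}$, then $\|f_n\|_X\to0$. In particular, the embedding $H^1\subset X$ is compact.
\end{lemma}

\begin{proof}
The region $|x|>R$ contributes $O(R^{-b})$ to $P(f_n)$. On $|x|\le R$ the measure $|x|^{-b}dx$ is finite, and $|f_n|^p$ is uniformly integrable and tends to zero in measure.
\end{proof}

The sharp Gagliardo-Nirenberg inequality and the Pohozaev identity $\|\nabla Q\|_2^2=\delta P(Q)$ (see \cite{Genoud,Farah}) give
\begin{equation}\label{GN}
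\delta P(f)\le\Theta(f)\|\nabla f\|_2^2,\qquad\Theta(f):=\Big(\frac{\|\nabla f\|_2}{\|\nabla Q\|_2}\Big)^{p\delta-2}\Big(\frac{\|f\|_2}{\|Q\|_2}\Big)^{p-p\delta}.
\end{equation}

\begin{lemma}[\cite{Genoud,Farah,FG-high}]\label{lem-trap}
Under the assumptions of Theorem \ref{theo-focus} or Theorem \ref{theo-defocus}, the solution is global and bounded in $H^1$. If $\mu=-1$, then $\sup_t\Theta(u(t))<1$. If $\alpha=2_*$, then $\|\nabla u(t)\|_2^2$ is comparable to $E(u_0)$, uniformly in $t$.
\end{lemma}

\begin{proof}
If $\alpha=2_*$, then $p\delta=2$ and $\Theta(u(t))$ is constant, so everything follows from \eqref{GN} and the conservation laws. The case $\mu=1$ is also clear. In the remaining case let $y(t):=\Theta(u(t))^{1/(p\delta-2)}$ and $g(y):=\frac{y^2}2-\frac{y^{p\delta}}{p\delta}$. By \eqref{GN} and \eqref{con-inter}, we have $y(0)<1$ and
\[
\frac{g(y(t))}{g(1)}\le\frac{E(u_0)M(u_0)^{\sigma_c}}{E(Q)M(Q)^{\sigma_c}}<1.
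\]
By continuity, $\sup_ty(t)<1$.
\end{proof}

\subsection{Morawetz estimate}
Fix a smooth convex radial function $\varphi$ which equals $|x|^2$ for $|x|\le1$ and is affine in $|x|$ for $|x|\ge2$. Let $\varphi_R:=R^2\varphi(\cdot/R)$.

\begin{lemma}[Virial identity \cite{Farah,Dinh-blow}]\label{lem-virial}
Let $u\in C(I,H^1)$ be a solution and $V_R(t):=2\int\nabla\varphi_R\cdot\ima(\bar u\nabla u)dx$. Then
\[
V_R'=\int\Big(4\sum_{j,k}\partial_{jk}^2\varphi_R\rea(\partial_j\bar u\,\partial_ku)-\Delta^2\varphi_R|u|^2\Big)dx+\mu\int\Big(\frac{2\alpha}p\Delta\varphi_R+\frac{4b}p\frac{x\cdot\nabla\varphi_R}{|x|^2}\Big)\frac{|u|^p}{|x|^b}dx.
\]
\end{lemma}

The identity is mostly used for $N\ge2$ and $b<N/2$, so we indicate why it also holds in the other cases. In these cases $|\nabla\varphi_R|F(u)\in L^\infty_{\loc}(I,L^2)$, because $|\nabla\varphi_R|\lesssim\min\{|x|,R\}$. For $N\le2$ this follows from the Sobolev embedding. For $N=3$ and $b\ge\frac32$ it follows from $H^1\subset X_{2\alpha+2,2b-2}$. Let $J_\eps$ be a mollifier in $x$ and $\Lambda:=\nabla\varphi_R\cdot\nabla+\frac12\Delta\varphi_R$. The usual computation for $J_\eps u$ produces the nonlinear term $4\rea\scal{F(u),J_\eps\Lambda J_\eps u}$. Since $[J_\eps,\Lambda]\to0$ strongly on $H^1$ by Friedrichs' lemma, this term converges to $4\rea\int F(u)\overline{\Lambda u}\,dx$. An integration by parts turns the limit into the last term of the identity.

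The next estimate follows \cite{DM,Murphy,CC}.

\begin{proposition}\label{prop-mora}
The solutions in Lemma \ref{lem-trap} satisfy $\frac1T\int_0^TP(u(t))dt\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Constants may depend on $u$. For $R\ge1$ we have $|V_R|\lesssim R$, $|\Delta^2\varphi_R|\lesssim R^{-2}\le R^{-b}$ and $\int_{|x|>R/2}|x|^{-b}|u|^pdx\lesssim R^{-b}$. By Lemma \ref{lem-virial} and the convexity of $\varphi_R$,
\[
V_R'\ge8\int_{|x|<R}|\nabla u|^2dx+8\mu\delta P(u)-CR^{-b}.
\]
Suppose that $\mu=-1$. Let $\chi_R=\chi(\cdot/R)$, where $0\le\chi\le1$ is smooth, supported in $|x|\le1$ and equal to $1$ on $|x|\le\frac12$. There is $\theta<1$ such that $\Theta(\chi_Ru(t))\le\theta$ for all $t$ and all large $R$. By \eqref{GN},
\[
\int_{|x|<R}|\nabla u|^2dx\ge\|\nabla(\chi_Ru)\|_2^2+\int\chi_R\Delta\chi_R|u|^2dx\ge\frac\delta\theta P(u)-CR^{-b}.
\]
For either sign we obtain $V_R'\ge cP(u)-CR^{-b}$ with $c>0$. Thus $\frac1T\int_0^TP(u)dt\lesssim R/T+R^{-b}$ for all large $R$, and the claim follows.
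\end{proof}

\section{Exterior estimates}\label{S3}

Let $|x|_\infty:=\max_j|x_j|$ and $\Omega_L:=\{|x|_\infty>L\}$. This set is a union of $2N$ half-spaces. Put
\[
p_*:=2_*+2,\qquad\gamma:=\frac{2p_*}{2-b},\qquad Z(J\times\Omega):=L^\gamma(J,L^{p_*}(\Omega)),
\]
and let $Z'$ be the space with the dual exponents. We have $\frac2\gamma=\kappa(p_*,0)<1$, so $(\gamma,p_*)$ is a non-endpoint admissible pair. By \eqref{str}, solutions belong to $Z(J\times\R^N)$ for compact $J$.

Fix $h\in C^\infty(\R)$ with $h=0$ on $(-\infty,1]$, $0<h<1$ on $(1,2)$ and $h=1$ on $[2,\infty)$. We write $D_1:=-i\partial_1$.

\begin{lemma}\label{lem-kernel}
Let $m\in\{h,1-h\}$ and let $k_t(z):=\frac1{2\pi}\int_\R e^{i(z\xi-t\xi^2)}m(\xi)d\xi$ be the kernel of $e^{it\partial_1^2}m(D_1)$. If $d:=\dist(z,2t\supp m)\ge\max\{1,|t|\}$, then
\[
|k_t(z)|+|\partial_zk_t(z)|\lesssim d^{-4}.
\]
\end{lemma}

\begin{proof}
The support of $m$ is a half-line; call its endpoint $\xi_0$. On it $|z-2t\xi|=d+2|t||\xi-\xi_0|$. Since $d\ge|t|$, we get
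\[
\big|\partial_\xi^j(z-2t\xi)^{-1}\big|\lesssim_jd^{-1}(1+|\xi|)^{-j},\qquad j\ge0.
\]
The amplitudes $m$ and $\xi m$ are symbols of order at most one, and each integration by parts gains a factor $d^{-1}(1+|\xi|)^{-1}$. Four integrations give the result.
\end{proof}

\begin{lemma}\label{lem-half}
Let $|J|\le1$, $L\ge10$, $w\in C(J,L^2)\cap L^\infty(J,L^2)$ and $\cL w\in Z'(J\times\Omega_L)$. Then
\begin{equation}\label{half-1}
\|w\|_{Z(J\times\Omega_{2L})}\le C_0\big(\|w\|_{L^\infty(J,L^2)}+\|\cL w\|_{Z'(J\times\Omega_L)}\big)
\end{equation}
with $C_0=C_0(N,b)$. If in addition $w(t)\wto0$ at both ends of $J$, then
\begin{equation}\label{half-2}
\|w\|_{L^\infty(J,L^2(\Omega_{2L}))}+\|w\|_{Z(J\times\Omega_{2L})}\lesssim L^{-3}\|w\|_{L^\infty(J,L^2)}+\|\cL w\|_{Z'(J\times\Omega_L)}.
\end{equation}
\end{lemma}

Nothing is assumed about $\cL w$ outside $\Omega_L$. By scaling, \eqref{half-1} holds for any bounded interval $J$ and any $L\ge10|J|^{1/2}$.

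\begin{proof}
By symmetry it suffices to estimate $w$ on $\{x_1>2L\}$. Write $x=(x_1,x')$ and $\chi:=h(x_1-L)$. Then
\[
\cL(\chi w)=\chi\cL w+H,\qquad H:=2\partial_1(\chi'w)-\chi''w,
\]
and $H$ is supported in $L+1\le x_1\le L+2$. Let $t\in[t_0,t_1]\subset J$. We use the Duhamel formula from $t_1$ for $h(D_1)(\chi w)$, and from $t_0$ for $(1-h(D_1))(\chi w)$. This gives
\begin{equation}\label{repr}
\chi w(t)=e^{i(t-t_1)\Delta}h(D_1)(\chi w(t_1))+e^{i(t-t_0)\Delta}(1-h(D_1))(\chi w(t_0))+\mathcal D[\chi\cL w](t)+\mathcal D[H](t),
\end{equation}
where
\[
\mathcal D[G](t):=i\int_t^{t_1}e^{i(t-s)\Delta}h(D_1)G(s)ds-i\int_{t_0}^te^{i(t-s)\Delta}(1-h(D_1))G(s)ds.
\]
The operator $h(D_1)$ is bounded on $L^2$ and $L^{p_*}$. By the usual Strichartz estimates, the first two terms in \eqref{repr} are bounded in $L^\infty L^2\cap Z$ by $C\|w\|_{L^\infty L^2}$, and the third by $C\|\cL w\|_{Z'(J\times\Omega_L)}$.

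In both integrals defining $\mathcal D$, the multiplier $m$ satisfies $2(t-s)\supp m\subset(-\infty,4]$. If $x_1>2L$ and $y_1\le L+2$, then $x_1-y_1-4\ge x_1/5\ge1$. So Lemma \ref{lem-kernel} gives, for $x_1>2L$,
\[
|\mathcal D[H](t,x)|\lesssim x_1^{-4}\int_J\int_{L+1}^{L+2}\big|e^{i(t-s)\Delta_{x'}}w(s,y_1,\cdot)\big|(x')\,dy_1ds.
\]
The time exponent admissible for $p_*$ in dimension $N-1$ is larger than $\gamma$. As $|J|\le1$, the group $e^{it\Delta_{x'}}$ therefore maps $L^2(\R^{N-1})$ to $L^\gamma(J,L^{p_*}(\R^{N-1}))$. (For $N=1$ there is no variable $x'$ and this step is not needed.) By Minkowski's inequality, the norm of $\mathcal D[H]$ in $L^\infty L^2\cap Z$ over $\{x_1>2L\}$ is at most
\[
CL^{-3}\int_J\int_{L+1}^{L+2}\|w(s,y_1,\cdot)\|_{L^2_{x'}}dy_1ds\lesssim L^{-3}\|w\|_{L^\infty(J,L^2)}.
\]

Letting $t_0$ and $t_1$ tend to the ends of $J$, we obtain \eqref{half-1}. Under the additional hypothesis, the first two terms in \eqref{repr} tend weakly to zero for each fixed $t$. Then \eqref{half-2} follows from the weak lower semicontinuity of the spatial norms and Fatou's lemma in time.
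\end{proof}

We call a solution \emph{$A$-bounded} if $\sup_t\|u(t)\|_2\le A$ in the case $\alpha=2_*$, and if $\sup_t\|u(t)\|_{H^1}\le A$ in the case $\alpha>2_*$.

\begin{proposition}\label{prop-ext}
Assume that $\alpha=2_*$ or $N=1$. For each $A>0$ there is $K=K(A)\ge20$ with the following property. If $u,v$ are $A$-bounded solutions on a bounded interval $J$, $w:=u-v$ and $L\ge K|J|^{1/2}$, then
\begin{align}
\|w\|_{Z(J\times\Omega_L)}&\le2C_0\|w\|_{L^\infty(J,L^2)},\label{ext-1}\\
\|F(u)-F(v)\|_{Z'(J\times\Omega_L)}&\lesssim_AL^{-b}|J|^{b/2}\|w\|_{Z(J\times\Omega_L)}.\label{ext-2}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $J$ is compact. We have
\[
|F(u)-F(v)|\lesssim_A|x|^{-b}(|u|+|v|)^{2_*}|w|,
\]
where for $\alpha>2_*$ we use $H^1(\R)\subset L^\infty(\R)$. Since $\frac{p_*}\gamma=1-\frac b2$, H\"older's inequality on $J'\times\Omega_L$ gives, for any interval $J'\subset J$ and any $L>0$,
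\begin{equation}\label{ext-holder}
\|F(u)-F(v)\|_{Z'}\lesssim_AL^{-b}|J'|^{b/2}\big(\|u\|_Z+\|v\|_Z\big)^{2_*}\|w\|_Z.
\end{equation}

We argue by induction on the length of the interval. For $T>0$ let
\[
f_w(T):=\sup\big\{\|w\|_{Z(J'\times\Omega_{K\sqrt T})}:J'\subset J,\ |J'|\le T\big\},
\]
and define $f_u$ and $f_v$ in the same way. These functions are bounded and tend to zero as $T\to0$, because $u,v\in Z(J\times\R^N)$. Apply \eqref{half-1} on $J'$ with $L=K\sqrt{T/4}\ge10\sqrt T$, cut $J'$ into four equal parts, and use \eqref{ext-holder} on each. We get
\begin{equation}\label{ext-rec}
f_w(T)\le C_0\|w\|_{L^\infty(J,L^2)}+C_AK^{-b}\big(f_u(T/4)+f_v(T/4)\big)^{2_*}f_w(T/4).
\end{equation}
Choose $K\ge20$ with $C_AK^{-b}(4C_0A)^{2_*}\le\frac12$. For the pair $(u,0)$, \eqref{ext-rec} shows that $f_u(T/4)\le2C_0A$ implies $f_u(T)\le2C_0A$. This bound holds for small $T$, hence for all $T$, and the same is true of $f_v$. Then \eqref{ext-rec} gives $\sup f_w\le C_0\|w\|_{L^\infty L^2}+\frac12\sup f_w$, which proves \eqref{ext-1}. Finally \eqref{ext-2} follows from \eqref{ext-holder}.
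\end{proof}

\begin{corollary}\label{coro-cone}
Let $u,v,w$ be as in Proposition \ref{prop-ext} with $J=[t_1,t_2]$. Let $\lambda>0$ and $t_1\ge(K/\lambda)^2$. If $\Psi\in C(J,L^2)$ is supported in $\{|x|_\infty\ge\lambda t\}$ and $\cL\Psi\in L^1(J,L^2)$, then
\[
|\scal{w(t_2),\Psi(t_2)}-\scal{w(t_1),\Psi(t_1)}|\lesssim_A\Big((\lambda^2t_1)^{-b/2}\|\Psi\|_{Z(J\times\R^N)}+\|\cL\Psi\|_{L^1(J,L^2)}\Big)\|w\|_{L^\infty(J,L^2)}.
\]
\end{corollary}

\begin{proof}
Use \eqref{pair}. On $J\cap[T,2T]$, where $T=2^jt_1$, apply \eqref{ext-1} and \eqref{ext-2} with $L=\lambda T\ge K\sqrt T$. This gives the factor $(\lambda^2T)^{-b/2}$, which we sum over $j\ge0$.
\end{proof}

\begin{lemma}\label{lem-free}
Let $u$ be an $A$-bounded solution on $[t_1,t_2]$.

{\rm(i)} If $\hat\phi\in C_0^\infty(\R^N\setminus\{0\})$, $T\ge1$ and $[t_1,t_2]\cap(-T,T)=\emptyset$, then
\[
|\scal{e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1),\phi}|\lesssim_{A,\phi}T^{-b/2}.
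\]

{\rm(ii)} If $\alpha=2_*$ and $\phi\in C_0^\infty(\R^N\setminus\{0\})$, then $|\scal{u(t_2)-u(t_1),\phi}|\lesssim_{A,\phi}|t_2-t_1|^{b/2}$.
\end{lemma}

\begin{proof}
(i) By time reversal we may assume $t_1\ge T$. The left side is bounded, so we may also assume that $T$ is large. By \eqref{factor},
\[
\Psi(t):=e^{it\Delta}\big(e^{-i|x|^2/4t}\phi\big)=(2it)^{-N/2}e^{i|x|^2/4t}\hat\phi(x/2t)
\]
is supported in $\{|x|_\infty\ge\lambda t\}$ for some $\lambda=\lambda(\phi)>0$. Moreover,
\[
\|\Psi(t)-e^{it\Delta}\phi\|_2\lesssim_\phi t^{-1},\qquad\|\cL\Psi(t)\|_2\lesssim_\phi t^{-2},\qquad\|\Psi(t)\|_r\lesssim_\phi t^{-N(\frac12-\frac1r)}.
\]
In particular $\Psi\in Z([1,\infty)\times\R^N)$. If $\alpha=2_*$ or $N=1$, the claim follows from Corollary \ref{coro-cone} with $v=0$.

Otherwise $N\ge2$ and $u$ is bounded in $H^1$. Let $\beta:=\min\{\alpha,1\}$ and $\frac1r:=\frac{1-\beta}2$. Then $(\alpha+1)r'=\max\{2,\alpha+1\}\in[2,p]$, so
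\[
|\scal{F(u(t)),\Psi(t)}|\lesssim_\phi t^{-b}\|u(t)\|_{(\alpha+1)r'}^{\alpha+1}\|\Psi(t)\|_r\lesssim_{A,\phi}t^{-b-N\beta/2}.
\]
Since $b+\frac{N\beta}2\ge\min\{2,1+b\}\ge1+\frac b2$, the claim follows from \eqref{pair}.

(ii) We may assume that $t_2-t_1$ is small. Use \eqref{pair} with $\Psi=\phi$, and Proposition \ref{prop-ext} with $v=0$ and a fixed $L$ such that $\supp\phi\subset\Omega_L$.
\end{proof}

\section{Energy scattering in the intercritical case}\label{S4}

\begin{proposition}\label{prop-criterion}
Let $\alpha>2_*$ and let $u$ be a solution on $[0,\infty)$ which is bounded in $H^1$. If $\liminf_{t\to\infty}P(u(t))=0$, then $\|u\|_{S([0,\infty))}<\infty$.
\end{proposition}

\begin{proof}
Take $T_n\to\infty$ with $P(u(T_n))\to0$. Then $u(T_n)\wto0$. We claim that
\begin{equation}\label{no-incoming}
e^{is_n\Delta}u(T_n)\wto0\quad\text{for every sequence }s_n\ge0.
\end{equation}
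It suffices to check this along subsequences on which $s_n$ converges in $[0,\infty]$. The case of a finite limit is clear. If $s_n\to\infty$, apply Lemma \ref{lem-free}(i) to $u(\cdot+T_n+s_n)$ on $[-T_n-s_n,-s_n]$. For $\phi$ in a dense subset of $L^2$ we get
\[
|\scal{e^{is_n\Delta}u(T_n)-e^{i(T_n+s_n)\Delta}u(0),\phi}|\lesssim_{u,\phi}s_n^{-b/2}.
\]
Since $e^{it\Delta}u(0)\wto0$ as $t\to\infty$, this proves \eqref{no-incoming}.

By \eqref{no-incoming} and the compactness of $H^1\subset X$, we have $\sup_{s\ge0}\|e^{is\Delta}u(T_n)\|_X\to0$. These free solutions are bounded in $L^q(\R,X)$ and $q<a$, so
\[
\eps_n:=\|e^{is\Delta}u(T_n)\|_{S([0,\infty))}\to0.
\]
By \eqref{disp}, for $t\ge T_n$,
\[
\|u(t)\|_X\le\|e^{i(t-T_n)\Delta}u(T_n)\|_X+C\int_{T_n}^t|t-s|^{-\delta}\|u(s)\|_X^{\alpha+1}ds.
\]
We have $a>\alpha+1$ and $1+\frac1a=\delta+\frac{\alpha+1}a$. The Hardy-Littlewood-Sobolev inequality thus yields
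\[
\|u\|_{S([T_n,T])}\le\eps_n+C\|u\|_{S([T_n,T])}^{\alpha+1}\qquad\text{for all }T\ge T_n.
\]
For large $n$, a continuity argument gives $\|u\|_{S([T_n,\infty))}\le2\eps_n$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{theo-focus} and \ref{theo-defocus} for $\alpha>2_*$]
By Lemma \ref{lem-trap} and Proposition \ref{prop-mora}, the solution satisfies the hypotheses of Proposition \ref{prop-criterion}. Lemma \ref{lem-H1}(ii) then gives \eqref{scat} as $t\to+\infty$. For negative times, apply this to $\overline{u(-t)}$.
\end{proof}

\section{Scattering in the mass-critical case}\label{S5}

In this section $\alpha=2_*$, so $q=a=p=p_*$ and $\|u\|_{S(I)}^p=\int_IP(u)dt$. Let $A_*:=\|Q\|_2$ if $\mu=-1$ and $A_*:=\infty$ if $\mu=1$. We fix $0<A<A_*$.

Write $U_\rho f:=\rho^{N/2}f(\rho\,\cdot)$. The scaling $u\mapsto U_\rho u(\rho^2\cdot)$ preserves solutions, their mass and their $S$ norm. So does the pseudo-conformal transformation
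\[
\cC v(t,x):=|t|^{-N/2}e^{i|x|^2/4t}v(-1/t,x/t),
\]
defined for solutions on intervals not containing $0$. Indeed, direct computation gives
\[
\cL(\cC v)=t^{-2}\cC(\cL v),\qquad F(\cC v)=t^{-2}\cC(F(v)),\qquad P(\cC v(t))=t^{-2}P(v(-1/t)).
\]
By \eqref{factor},
\begin{equation}\label{pc}
e^{-it\Delta}\cC v(t)=\mathcal U\big[e^{-is\Delta}v(s)\big],\qquad s=-1/t,\qquad\mathcal Uf(x):=c\hat f(-x/2),
\end{equation}
where $|c|=2^{-N/2}$ and $c$ depends only on $N$ and the sign of $t$.

\subsection{Liouville theorems}
\begin{definition}
A solution $v$ on an open interval $I$ is non-radiative if $e^{-it\Delta}v(t)\wto0$ as $t$ tends to either end of $I$.
\end{definition}

\begin{lemma}\label{lem-lip-H1}
Let $v$ be an $A$-bounded solution which is Lipschitz in time, with values in $L^2$, on some interval of positive length. Then $v$ is the restriction of a global solution as in Lemma \ref{lem-trap}.
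\end{lemma}

\begin{proof}
On that interval $\partial_tv\in L^\infty L^2$ and $F(v)\in L^{p'}_{\loc}H^{-1}$. By the equation, $\Delta v\in L^{p'}_{\loc}H^{-1}$, so $v(t_0)\in H^1$ for some $t_0$. Now use Lemma \ref{lem-trap} and uniqueness.
\end{proof}

The following lemma controls the high frequencies of the difference of two non-radiative solutions. Let $\Pi_\lambda$ be the Fourier projection onto $\{|\xi|_\infty>2\lambda\}$.

\begin{lemma}\label{lem-high}
Let $u,v$ be $A$-bounded non-radiative solutions on $\R$ and $w:=u-v$. For all $t_0\in\R$ and $\ell,\lambda>0$,
\begin{equation}\label{high}
\|\Pi_\lambda w(t_0)\|_2\le C\|F(u)-F(v)\|_{L^{p'}([t_0-\ell,t_0+\ell],X')}+C_A(\lambda^2\ell)^{-b/2}\|w\|_{L^\infty(\R,L^2)},
\end{equation}
where $C$ depends only on $N$ and $b$.
\end{lemma}

\begin{proof}
By translation and scaling, take $t_0=0$ and $\lambda=1$. We may assume $\ell\ge4K^2$, since otherwise the estimate is trivial. After permuting and reflecting the coordinates, it suffices to bound $\|h(D_1)w(0)\|_2$. The symmetry $w\mapsto\overline{w(-t,-x)}$ commutes with $h(D_1)$ and exchanges the half-spaces $\pm x_1>0$. So it suffices to bound $\scal{h(D_1)w(0),\phi}$ for $\phi$ supported in $\{x_1\ge0\}$ with $\|\phi\|_2=1$.

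Let $\psi(t):=e^{it\Delta}h(D_1)\phi$ and $g(t):=\scal{w(t),\psi(t)}$. We have to bound $g(0)$, and by hypothesis $g(T)\to0$ as $T\to\infty$. By \eqref{pair} and \eqref{str},
\[
|g(0)-g(\ell)|\lesssim\|F(u)-F(v)\|_{L^{p'}([0,\ell],X')}.
\]
For $t\ge1$, $x_1\le t$ and $y_1\ge0$, Lemma \ref{lem-kernel} applies to $z=x_1-y_1$ with $d=2t-x_1+y_1\ge t$. Taking the Hilbert-Schmidt norm in $(x_1,y_1)$, and using that $e^{it\Delta_{x'}}$ is unitary, we find
\[
\|\psi(t)\|_{L^2(x_1\le t)}+\|\partial_1\psi(t)\|_{L^2(x_1\le t)}\lesssim t^{-3}.
\]
Hence $\Psi(t,x):=h(2x_1/t)\psi(t,x)$, which is supported in $\{x_1\ge t/2\}$, satisfies
\[
\|\Psi(t)-\psi(t)\|_2+\|\cL\Psi(t)\|_2\lesssim t^{-3},\qquad\|\Psi\|_{Z([1,\infty)\times\R^N)}\lesssim1.
\]
Corollary \ref{coro-cone} on $[\ell,T]$ now gives $|g(\ell)-g(T)|\lesssim_A\ell^{-b/2}\|w\|_{L^\infty L^2}$. It remains to let $T\to\infty$.
\end{proof}

\begin{proposition}\label{prop-liou-1}
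There is $\eta=\eta(N,b)\in(0,1)$ with the following property. If $v$ is an $A$-bounded non-radiative solution on $\R$ and $\sup_t\|v\|_{S([t-\ell,t+\ell])}\le\eta$ for some $\ell>0$, then $v=0$.
\end{proposition}

\begin{proof}
We first show that $v$ is Lipschitz in time. Fix $\tau>0$ and set $u:=v(\cdot+\tau)$, $w:=u-v$ and $\omega:=\|w\|_{L^\infty(\R,L^2)}$. By \eqref{non-est} and \eqref{lip},
\[
\|F(u)-F(v)\|_{L^{p'}([t-\ell,t+\ell],X')}\lesssim\eta^\alpha\omega\qquad\text{for all }t.
\]
Choose $\eta$ so small that the first term on the right of \eqref{high} is at most $\omega/16$, and that, by \eqref{str},
\[
\|w(t+s)-e^{is\Delta}w(t)\|_2\le\omega/16\qquad\text{for }0\le s\le\ell.
\]
By Lemma \ref{lem-high} there is $\lambda=\lambda(A,\ell)$ such that $\|\Pi_\lambda w(t)\|_2\le\omega/8$ for all $t$. Put $s_0:=\min\{\ell,(32N\lambda^2)^{-1}\}$, which does not depend on $\tau$. For $0\le s\le s_0$,
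\[
\|w(t+s)-w(t)\|_2\le\frac\omega{16}+\|(e^{is\Delta}-1)w(t)\|_2\le\frac\omega{16}+4N\lambda^2s_0\,\omega+\frac\omega4\le\frac\omega2.
\]
On the other hand,
\[
\int_0^{s_0}w(t+s)ds=\int_0^\tau\big(v(t+s_0+s)-v(t+s)\big)ds
\]
has $L^2$ norm at most $2A\tau$. Averaging over $s\in[0,s_0]$, we get $\|w(t)\|_2\le\frac\omega2+\frac{2A\tau}{s_0}$ for every $t$. Thus $\omega\le4A\tau/s_0$, and $v$ is Lipschitz.

By Lemma \ref{lem-lip-H1}, $v$ is a global solution bounded in $H^1$. By Proposition \ref{prop-mora} there are times $t_n\ge n$ with $\|v\|_{S([t_n-n,t_n+n])}\to0$. Lemma \ref{lem-high} for the pair $(v,0)$, with $\ell=n$, shows that $\|\Pi_\lambda v(t_n)\|_2\to0$ for every $\lambda>0$. For any $\lambda,R>0$,
\[
\|\nabla v(t_n)\|_2^2\le4N\lambda^2A^2+R^2\|\Pi_\lambda v(t_n)\|_2^2+\int_{|\xi|>R}|\xi|^2|\hat v(t_n,\xi)|^2d\xi.
\]
By Lemma \ref{lem-H1}(i), the last term tends to zero as $R\to\infty$, uniformly in $n$. Hence $\|\nabla v(t_n)\|_2\to0$. The last assertion of Lemma \ref{lem-trap} gives $E(v)=0$, and then $v=0$.
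\end{proof}

\begin{proposition}\label{prop-liou-2}
If $T<\infty$ and $v$ is an $A$-bounded non-radiative solution on $(-\infty,T)$, then $v=0$.
\end{proposition}

\begin{proof}
Translate time so that $T=-1$. By \eqref{pc}, $u:=(\cC v)(\cdot+\frac12)$ is a solution on $J=(-\frac12,\frac12)$ which tends weakly to zero at both ends. Let
\[
y(L):=\|u\|_{L^\infty(J,L^2(\Omega_L))}+\|u\|_{Z(J\times\Omega_L)}.
\]
For $L\ge K$ this is finite by \eqref{ext-1}. By \eqref{half-2} and \eqref{ext-2},
\[
(2L)^3y(2L)\le C_A+C_AL^{-b}\,L^3y(L).
\]
It follows that $y(L)\lesssim_AL^{-3}$ for large $L$. In particular $|x|^2u(0)\in L^2$, so $f:=\mathcal Uu(0)\in H^2$.

Let $\tilde u$ be the pseudo-conformal transform of the restriction of $u$ to $(-\frac12,0)$. It is a solution on $(2,\infty)$ with $\|\tilde u\|_{S([3,\infty))}<\infty$. By \eqref{pc}, $e^{-it\Delta}\tilde u(t)\to f$ in $L^2$ as $t\to\infty$, and $\tilde u(t)\wto0$ as $t\to2$. By \eqref{lip}, for $\tau>0$,
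\[
\sup_{t\ge3}\|\tilde u(t+\tau)-\tilde u(t)\|_2\lesssim_u\lim_{t\to\infty}\|\tilde u(t+\tau)-\tilde u(t)\|_2=\|(e^{i\tau\Delta}-1)f\|_2\le\tau\|\Delta f\|_2.
\]
By Lemma \ref{lem-lip-H1}, $\tilde u$ extends to a global solution. This solution vanishes at $t=2$, so $M(v)=M(\tilde u)=0$.
\end{proof}

\subsection{Concentration and weak limits}
From now on $\eta$ is the constant of Proposition \ref{prop-liou-1}.

\begin{lemma}\label{lem-conc}
There are a constant $C_1$ and a set $\cB\subset L^2$, depending only on $A$, $N$ and $b$, such that:

{\rm(i)} no sequence in $\cB$ converges weakly to zero;

{\rm(ii)} if $u$ is an $A$-bounded solution on a compact interval $J$ and $\|u\|_{S(J)}=\eta/2$, then $U_\rho u(t)\in\cB$ for some $t\in J$ and some $\rho>0$ with $\rho^2\le C_1|J|$.
\end{lemma}

\begin{proof}
Let $u$ be as in (ii) and $f(t):=\|u(t)\|_X$. By \eqref{str}, $\|f\|_{L^{p,2}(J)}\lesssim_A1$. Since
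\[
(\eta/2)^p=\|f\|_{L^p}^p\lesssim\|f\|_{L^{p,2}}^2\|f\|_{L^{p,\infty}}^{p-2},
\]
there is $\rho>0$ such that $|\{t\in J:P(u(t))>\rho^{-2}\}|\ge\rho^2/C_1$, with $C_1=C_1(A)$. In particular $\rho^2\le C_1|J|$.

The rescaled solution $\tilde u(t):=U_\rho u(\rho^2t)$ satisfies $P(\tilde u(t))>1$ on a set of times of measure at least $1/C_1$. By \eqref{str}, its norms in $L^\gamma L^p$, $L^{2/\kappa(p_1,b)}X_{p_1,b}$ and $L^2Y$ are bounded in terms of $A$. By Chebyshev's inequality, if $C_2=C_2(A)$ is large enough, then at one of these times $\tilde u(t)$ lies in
\[
\cB:=\big\{g:\ P(g)\ge1,\ \ \|g\|_2+\|g\|_p+\|g\|_{X_{p_1,b}}+\|g\|_Y\le C_2\big\}.
\]
This proves (ii). If $g_n\in\cB$ and $g_n\wto0$, then $g_n\to0$ in $L^2_{\loc}$ by \eqref{Y-loc} and Rellich's theorem. Lemma \ref{lem-compact} then gives $P(g_n)\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-weak}
Let $(u_n)$ be $A$-bounded solutions on a compact interval $J$ with $\sup_n\|u_n\|_{S(J)}<\infty$. Along a subsequence, there is an $A$-bounded solution $v$ such that $u_n(t)\wto v(t)$ for every $t\in J$ and $u_n\to v$ a.e.\ in $J\times\R^N$. Moreover $\|v\|_{S(J')}\le\liminf_n\|u_n\|_{S(J')}$ for all $J'\subset J$.
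\end{lemma}

\begin{proof}
The derivatives $\partial_tu_n$ are bounded in $L^{p'}(J,H^{-2})$, so the $u_n$ are equicontinuous in $H^{-2}$. By the Arzel\`a-Ascoli theorem, $u_n(t)\wto v(t)$ for every $t$ along a subsequence. Let $\chi\in C_0^\infty$. By Rellich's theorem and dominated convergence, $\chi u_n\to\chi v$ in $L^2(J,H^{-1})$. By \eqref{str} and \eqref{Y-loc}, $\chi u_n$ is bounded in $L^2(J,H^{1/2})$. Hence $\chi u_n\to\chi v$ in $L^2(J\times\R^N)$, and we may assume that $u_n\to v$ a.e.

The bound on $\|v\|_{S(J')}$ is Fatou's lemma. The functions $F(u_n)$ are bounded in $L^{p'}(J,X')$ and converge a.e., so they converge weakly to $F(v)$ in that space. We can therefore pass to the limit in the Duhamel formula, and $v\in C(J,L^2)$ by Proposition \ref{prop-str}.
\end{proof}

\subsection{Global existence and scattering}
\begin{proposition}\label{prop-global}
Every $A$-bounded maximal solution is global and satisfies $\|u\|_{S(\R)}<\infty$.
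\end{proposition}

\begin{proof}
It suffices to prove global existence. Indeed, if $u$ is global, then $\cC(u|_{(0,\infty)})$ is an $A$-bounded solution on $(-\infty,0)$. It also extends globally, so
\[
\|u\|_{S([1,\infty))}=\|\cC u\|_{S([-1,0))}<\infty.
\]
Negative times follow by time reversal.

Suppose that global existence fails. By Lemma \ref{lem-local} and the symmetries, there is an $A$-bounded solution $u$ on $[-1,0)$ with $\|u\|_{S([-1,0))}=\infty$. By Lemma \ref{lem-free}(ii), $u(t)$ has a weak limit as $t\to0$, which we denote by $u(0)$.

Divide $[-1,0)$ into consecutive compact intervals $J_1,J_2,\dots$ with $\|u\|_{S(J_k)}=\eta/2$. Lemma \ref{lem-conc} gives $t_k\in J_k$ and $\rho_k>0$ with $\rho_k^2\le C_1|J_k|$. In particular $t_k\to0$ and $\rho_k\to0$. Define
\[
u_k(t):=U_{\rho_k}u(t_k+\rho_k^2t),\qquad T_k^-:=-\frac{1+t_k}{\rho_k^2}\le t\le T_k^+:=\frac{|t_k|}{\rho_k^2}.
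\]
Then $u_k$ is a solution on $[T_k^-,T_k^+)$ and is weakly continuous at $T_k^+$. We have $u_k(0)\in\cB$ and $T_k^-\to-\infty$. Since $U_\rho$ tends weakly to zero as $\rho\to0$, the three sequences
\[
e^{-iT_k^-\Delta}u_k(T_k^-)=U_{\rho_k}e^{i(1+t_k)\Delta}u(-1),\quad e^{-iT_k^+\Delta}u_k(T_k^+)=U_{\rho_k}e^{it_k\Delta}u(0),\quad u_k(T_k^+)=U_{\rho_k}u(0)
\]
converge weakly to zero. Apply Lemma \ref{lem-free} to $u_k$ between a time $t\in[T_k^-,T_k^+)$ and the appropriate endpoint. As $k\to\infty$ we obtain
\begin{align}
|\scal{e^{-it\Delta}u_k(t),\phi}|&\le C_{A,\phi}|t|^{-b/2}+o(1)&&\text{if }\hat\phi\in C_0^\infty(\R^N\setminus\{0\})\text{ and }|t|\ge1,\label{norad-1}\\
|\scal{u_k(t),\phi}|&\le C_{A,\phi}(T_k^+-t)^{b/2}+o(1)&&\text{if }\phi\in C_0^\infty(\R^N\setminus\{0\}).\label{norad-2}
\end{align}

\smallskip
\noindent\emph{Case 1: $B:=\sup_kT_k^+<\infty$.} Then $|J_k|\ge|t_k|/(BC_1)$ for all $k$. For $-\frac12\le t<0$, the interval $[2t,t]$ therefore contains at most $BC_1$ of the $J_k$, and so
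\begin{equation}\label{typeI}
\sup_{-1/2\le t<0}\|u\|_{S([2t,t])}<\infty.
\end{equation}
Along a subsequence, $T_k^+\to T\in[0,B]$. If $T=0$, then \eqref{norad-2} gives $u_k(0)\wto0$, contrary to Lemma \ref{lem-conc}(i). Thus $T>0$.

Since $t_k+\rho_k^2t=\rho_k^2(t-T_k^+)$, \eqref{typeI} shows that $u_k$ is bounded in $S(J)$ as $k\to\infty$, for each compact $J\subset(-\infty,T)$. By Lemma \ref{lem-weak} and a diagonal argument, a subsequence converges weakly, at each time, to an $A$-bounded solution $v$ on $(-\infty,T)$. We have $v(0)\ne0$ by Lemma \ref{lem-conc}(i), and $v$ is non-radiative by \eqref{norad-1} and \eqref{norad-2}. This contradicts Proposition \ref{prop-liou-2}.

\smallskip
\noindent\emph{Case 2: $\sup_kT_k^+=\infty$.} We select indices as in the doubling lemma of Pol\'a\v cik-Quittner-Souplet \cite{PQS}. We claim that there are $k_n\to\infty$ with $T_{k_n}^+\ge2n$ such that
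\begin{equation}\label{doubling}
\rho_l\ge\tfrac12\rho_{k_n}\quad\text{whenever}\quad|t_l-t_{k_n}|\le n\rho_{k_n}^2.
\end{equation}
Start from an index $j\ge n$ with $T_j^+\ge4n$. If the current index violates \eqref{doubling} because of some $l$, replace it by $l$. All the times visited lie within
\[
n\rho_j^2\sum_{i\ge0}4^{-i}\le|t_j|/3
\]
of $t_j$. There are only finitely many such $t_l$, and the scale decreases strictly at each step, so the process stops at some index $k_n$. It satisfies $\frac23|t_j|\le|t_{k_n}|\le\frac43|t_j|$ and $\rho_{k_n}\le\rho_j$. This proves the claim.

Now measure time in the variable of $u_{k_n}$. By \eqref{doubling}, every $J_l$ contained in $[-n,n]$ has length at least $1/(4C_1)$. Let $\ell:=1/(10C_1)$ and $t\in\R$. For large $n$, the interval $[t-\ell,t+\ell]$ contains no $J_l$, so it is covered by two of them. Hence
\[
\|u_{k_n}\|_{S([t-\ell,t+\ell])}\le\eta.
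\]
By Lemma \ref{lem-weak}, a subsequence converges weakly, at each time, to an $A$-bounded solution $v$ on $\R$ with $\sup_t\|v\|_{S([t-\ell,t+\ell])}\le\eta$. Again $v(0)\ne0$, and $v$ is non-radiative by \eqref{norad-1}. This contradicts Proposition \ref{prop-liou-1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-L2}]
Since $A<A_*$ was arbitrary, Proposition \ref{prop-global} and Lemma \ref{lem-local} give global existence and scattering. It remains to show that
\[
\Sigma(A):=\sup\{\|u\|_{S(\R)}:u\text{ is a global solution and }\|u(0)\|_2\le A\}
\]
is finite for all $A<A_*$. Let $A_c$ be the supremum of those $A<A_*$ for which this holds. By Lemma \ref{lem-local}(ii), $A_c>0$. Suppose that $A_c<A_*$, and fix $A\in(A_c,A_*)$.

There are $A$-bounded solutions $u_n$ with $\limsup_n\|u_n(0)\|_2\le A_c$ and $\|u_n\|_{S(\R)}\to\infty$. By Lemma \ref{lem-conc}, after translating, rescaling and taking a subsequence, $u_n(0)\wto\phi\ne0$. Let $v$ and $r_n$ be the solutions with data $\phi$ and $u_n(0)-\phi$. Then $v\in S(\R)$ by Proposition \ref{prop-global}. Since
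\[
\limsup_n\|r_n(0)\|_2^2\le A_c^2-\|\phi\|_2^2,
\]
the $r_n$ are global and bounded in $S(\R)$ for large $n$. By Lemma \ref{lem-weak} and uniqueness, we may assume that $r_n\to0$ a.e.

Let $e_n:=F(v+r_n)-F(v)-F(r_n)$. We argue as in Brezis-Lieb \cite{BL}. For each $\eps>0$,
\[
\big(|e_n|-\eps|F(r_n)|\big)_+\le C_\eps|F(v)|,
\]
and the left side tends to zero a.e. Dominated convergence, followed by $\eps\to0$, gives $e_n\to0$ in $L^{p'}(\R,X')$.

The function $w_n:=u_n-v-r_n$ vanishes at $t=0$ and solves $\cL w_n=F(v+r_n+w_n)-F(v+r_n)+e_n$. On any interval $I\ni t_0$, \eqref{str} and \eqref{non-est} give
\[
\|w_n\|_{L^\infty(I,L^2)}+\|w_n\|_{S(I)}\lesssim\|w_n(t_0)\|_2+\big(\|v+r_n\|_{S(I)}+\|w_n\|_{S(I)}\big)^\alpha\|w_n\|_{S(I)}+o(1).
\]
Split $\R$ into intervals on which $\|v+r_n\|_S$ is small; their number is bounded independently of $n$. A continuity argument on each of them in turn, starting from $t=0$, shows that $\|w_n\|_{S(\R)}\to0$. Hence $u_n$ is bounded in $S(\R)$, a contradiction.
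\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{theo-focus} and \ref{theo-defocus} for $\alpha=2_*$]
The solution is global and bounded in $H^1$ by Lemma \ref{lem-trap}, and it belongs to $S(\R)$ by Theorem \ref{theo-L2}. Lemma \ref{lem-H1}(ii), applied to $u(t)$ and to $\overline{u(-t)}$, gives \eqref{scat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} A. K. Arora, B. Dodson and J. Murphy, Scattering below the ground state for the 2d radial nonlinear Schr\"odinger equation, {\em Proc. Amer. Math. Soc.} 148:1653--1663, 2020.

\bibitem{Baker} L. Baker, Scattering for the 2d NLS with inhomogeneous nonlinearities, arXiv:2512.11205.

\bibitem{BM} L. Baker and J. Murphy, Scattering for the 1d NLS with inhomogeneous nonlinearities, arXiv:2509.13438.

\bibitem{Beckner} W. Beckner, Pitt's inequality with sharp convolution estimates, {\em Proc. Amer. Math. Soc.} 136:1871--1885, 2008.

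\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, {\em Proc. Amer. Math. Soc.} 88:486--490, 1983.

\bibitem{Campos} L. Campos, Scattering of radial solutions to the inhomogeneous nonlinear Schr\"odinger equation, arXiv:1905.02663.

\bibitem{CC} L. Campos and M. Cardoso, A virial-Morawetz approach to scattering for the non-radial inhomogeneous NLS, arXiv:2104.11266.

\bibitem{CFGM} M. Cardoso, L. G. Farah, C. M. Guzm\'an and J. Murphy, Scattering below the ground state for the intercritical non-radial inhomogeneous NLS, arXiv:2007.06165.

\bibitem{Cazenave} T. Cazenave, {\em Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, AMS, 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler, Rapidly decaying solutions of the nonlinear Schr\"odinger equation, {\em Comm. Math. Phys.} 147:75--100, 1992.

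\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, {\em J. Funct. Anal.} 179:409--425, 2001.

\bibitem{CLZ1} Z.-Y. Cui, Y. Li and D. Zhao, Decay of solutions to one-dimensional inhomogeneous nonlinear Schr\"odinger equations, arXiv:2412.08272.

\bibitem{CLZ2} Z.-Y. Cui, Y. Li and D. Zhao, Well-posedness and scattering of odd solutions for the defocusing INLS in one dimension, arXiv:2509.02158.

\bibitem{Dinh-blow} V. D. Dinh, Blowup of $H^1$ solutions for a class of the focusing inhomogeneous nonlinear Schr\"odinger equation, {\em Nonlinear Anal.} 174:169--188, 2018.

\bibitem{Dinh-scat} V. D. Dinh, Energy scattering for a class of the defocusing inhomogeneous nonlinear Schr\"odinger equation, {\em J. Evol. Equ.} 19:411--434, 2019.

\bibitem{Dinh} V. D. Dinh, Energy scattering for a class of inhomogeneous nonlinear Schr\"odinger equation in two dimensions, arXiv:1908.02987.

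\bibitem{DK} V. D. Dinh and S. Keraani, Long time dynamics of nonradial solutions to inhomogeneous nonlinear Schr\"odinger equations, {\em SIAM J. Math. Anal.} 53:4765--4811, 2021.

\bibitem{Dodson} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, {\em Adv. Math.} 285:1589--1618, 2015.

\bibitem{DM} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the 3D radial focusing cubic NLS, {\em Proc. Amer. Math. Soc.} 145:4859--4867, 2017.

\bibitem{Enss} V. Enss, Asymptotic completeness for quantum mechanical potential scattering. I, {\em Comm. Math. Phys.} 61:285--291, 1978.

\bibitem{Farah} L. G. Farah, Global well-posedness and blow-up on the energy space for the inhomogeneous nonlinear Schr\"odinger equation, {\em J. Evol. Equ.} 16:193--208, 2016.

\bibitem{FG-3D} L. G. Farah and C. M. Guzm\'an, Scattering for the radial 3D cubic focusing inhomogeneous nonlinear Schr\"odinger equation, {\em J. Differential Equations} 262:4175--4231, 2017.

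\bibitem{FG-high} L. G. Farah and C. M. Guzm\'an, Scattering for the radial focusing inhomogeneous NLS equation in higher dimensions, {\em Bull. Braz. Math. Soc.} 51:449--512, 2020.

\bibitem{Genoud} F. Genoud, An inhomogeneous, $L^2$-critical, nonlinear Schr\"odinger equation, {\em Z. Anal. Anwend.} 31:283--290, 2012.

\bibitem{GS} F. Genoud and C. A. Stuart, Schr\"odinger equations with a spatially decaying nonlinearity: existence and stability of standing waves, {\em Discrete Contin. Dyn. Syst.} 21:137--186, 2008.

\bibitem{HR} J. K. Hale and G. Raugel, Regularity, determining modes and Galerkin methods, {\em J. Math. Pures Appl.} 82:1075--1136, 2003.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, {\em Indiana Univ. Math. J.} 40:33--69, 1991.

\bibitem{KTV} R. Killip, T. Tao and M. Visan, The cubic nonlinear Schr\"odinger equation in two dimensions with radial data, {\em J. Eur. Math. Soc.} 11:1203--1258, 2009.

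\bibitem{KLS} J. Kim, Y. Lee and I. Seo, On well-posedness for the inhomogeneous nonlinear Schr\"odinger equation in the critical case, arXiv:1907.11871.

\bibitem{Lee} Y. Lee, The 3D energy-critical inhomogeneous nonlinear Schr\"odinger equation with strong singularity, arXiv:2501.02697.

\bibitem{Liu} X. Liu, Classification of threshold dynamics for the focusing mass-critical inhomogeneous NLS, arXiv:2610.38285.

\bibitem{LMZ} X. Liu, C. Miao and J. Zheng, Global well-posedness and scattering for mass-critical inhomogeneous NLS when $d\ge3$, arXiv:2412.04566.

\bibitem{MS} M. Majdoub and T. Saanouni, Normalized ground states as sharp dynamical thresholds for the inhomogeneous NLS with an inverse-square potential, arXiv:2610.02933.

\bibitem{MM} Y. Martel and F. Merle, A Liouville theorem for the critical generalized Korteweg-de Vries equation, {\em J. Math. Pures Appl.} 79:339--425, 2000.

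\bibitem{MMZ} C. Miao, J. Murphy and J. Zheng, Scattering for the non-radial inhomogeneous NLS, arXiv:1912.01318.

\bibitem{Murphy} J. Murphy, A simple proof of scattering for the intercritical inhomogeneous NLS, arXiv:2101.04811.

\bibitem{ONeil} R. O'Neil, Convolution operators and $L(p,q)$ spaces, {\em Duke Math. J.} 30:129--142, 1963.

\bibitem{Park} D. Park, Global well-posedness and scattering for the focusing energy-critical inhomogeneous nonlinear Schr\"odinger equation with non-radial data, arXiv:2410.12321.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. I, {\em Duke Math. J.} 139:555--579, 2007.

\bibitem{Tao} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, {\em Dyn. Partial Differ. Equ.} 1:1--48, 2004.

\bibitem{XZ} C. Xu and T. Zhao, A remark on the scattering theory for the 2d radial focusing INLS, arXiv:1908.00743.

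\bibitem{YZL} B. Yang, L. Zhang and B. Liu, Global well-posedness and scattering for defocusing energy-critical inhomogeneous NLS in dimensions $d\ge3$, arXiv:2604.16856.

\end{thebibliography}
\end{document}
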